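\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\defc}{defc}
\newcommand{\ev}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\title{A short construction of an area--dinv involution on Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hawkes constructed an explicit involution interchanging area and dinv on the
Dyck paths with $\defc\le\min(\area,\dinv)$, and later one on all Dyck paths.
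We give a simpler, self-contained proof of both results. It derives the
$q,t$-symmetric recursion of the later paper from two elementary bijections,
each of which moves only single letters. The new ingredient is a commutator
whose iterates, applied to one letter, generate the Dyck paths. It removes the
need to exchange two words or to carry a Dyck path through a word.
\end{abstract}

\section*{Introduction}

On Dyck paths of semilength $n$, write $\defc=\binom n2-\area-\dinv$. The main
theorem of Hawkes~\cite[Theorem~4.8]{Region} provides an explicit involution
that interchanges area and dinv in the region
\[
 \defc\le\min(\area,\dinv),
\]
and \cite[Theorem~5.6]{Region} does the same for $\defc\le2n-8$. We obtain both
by building such an involution on all Dyck paths (Theorem~\ref{thm:main}). It is
explicit in the sense of~\cite{Region}: it is an algorithm assembled from local
moves by the Garsia--Milne principle, and no step pairs off two sets merely
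because they have the same size. Everything we use is proved below.

Section~1 sets up signed sets of words and gives the two bijections. Section~2
introduces the commutator and proves the key identity, Lemma~\ref{lem:key}.
Section~3 deduces a recursion whose coefficients are symmetric in $q$ and $t$,
and Section~4 reads off the involution.

The proof in~\cite{Region} uses the tableau insertion of~\cite{Dyck} and a
computer-verified inequality to show that the middle coefficients of fixed
deficit are constant. We neither need nor reprove that statement, and we do not
claim that our map agrees with the one built from it. Two constructions on all
Dyck paths have appeared since. Baek, Hwang, La and Yang~\cite{BHLY} pass
through the Garsia--Haiman sum over partitions. The much shorter proof of
Hawkes~\cite{All} is the closest to ours. The families $G(a)$ of Section~3,
their recursion, the use of rotation, and Lemma~\ref{lem:dyck} all appear there
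in other notation \cite[Claims~1--3 and~9]{All}.

Our contribution is to eliminate the hard part of that proof,
\cite[Claims~4--8]{All}. Those claims construct three bijections exchanging two
words of arbitrary lengths, and then use them in two separate cancellation
arguments, which carry a Dyck word past a dual word and past an affine word.
We keep only the one-letter case of the first exchange (Lemma~\ref{lem:swap}),
and replace the rest by the short calculation of Section~2. That exchange is an
instance of the commutation behind the symmetry of chromatic quasisymmetric
functions~\cite{SW,Hwang}, a setting in which $q$-commuting letters are used
in~\cite{OpenAI}. Iterating a commutator with an element of degree one is a
familiar device for Macdonald operators~\cite{BGHT}, and our way of computing
with signed sets follows~\cite{GM,Doyle,FK}.

\section{Words and series}
\subsection{Definitions}

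\begin{definition}
For a sequence of integers $w=(w_1,\ldots,w_n)$, put $\ell(w)=n$ and
\[
 \area(w)=\sum_i w_i,\qquad
 \dinv(w)=\#\{i<j: w_i-w_j\in\{0,1\}\}.
\]
A sequence of nonnegative integers is \emph{Dyck} if $w_1=0$ and
$w_{i+1}\le w_i+1$ for all $i$, and \emph{dual} if $w_{i+1}\ge w_i+2$ for all
$i$. The empty sequence is both. We identify the Dyck paths of semilength $n$
with the Dyck sequences of length $n$.
\end{definition}

\begin{definition}
A \emph{weight} is a finite product of \emph{variables}
$q,t,y,z,z_1,z_2,\ldots$ and \emph{letters} $x_{-1},x_0,x_1,\ldots$, where the
variables commute with everything and
\begin{equation}\label{eq:relations}
 x_{i+1}x_i=q\,x_ix_{i+1},\qquad x_ix_j=x_jx_i\quad(|i-j|\ge2).
\end{equation}
We write $x_w=x_{w_1}\cdots x_{w_n}$.
\end{definition}

Sorting $x_w$ produces one $q$ for each pair $i<j$ with $w_i=w_j+1$. Thus a
weight is uniquely a monomial in the variables times a sorted word, and it has
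finitely many factorizations into weights other than $1$.

\begin{definition}
A \emph{series} is a set whose elements each carry a sign and a weight, with
finitely many elements of each weight. A weight is regarded as a series with one
positive element. The sum $X+Y$ is the disjoint union, $-X$ is $X$ with its
signs reversed, and $XY$ is the Cartesian product, with signs and weights
multiplied. If no element of $N$ has weight $1$, then $(1-N)^{-1}$ means
$\sum_{j\ge0}N^j$. Finally, $X'$ is $X$ with every letter $x_i$ \emph{raised}
to $x_{i+1}$.
\end{definition}

\begin{definition}
A \emph{matching} $X\simeq Y$ is a weight-preserving, sign-reversing involution
on $X-Y$. We write $X=Y$ for the matching given by an evident bijection that
preserves signs and weights, such as expanding a product or
applying~\eqref{eq:relations}.
\end{definition}

If $X$ and $Y$ have only positive elements, a matching is just a
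weight-preserving bijection. Matchings can be added, and $X\simeq Y$ gives
$AXB\simeq AYB$ by acting on the middle factor. A matching remains one when we
move a summand to the other side with its sign reversed, raise all letters,
substitute $z_i$ or $tz_i$ for $z$, or restrict to the coefficient of a monomial
in $z$ or the $z_i$. Pairing each element with its copy gives $X-X\simeq0$, and
so, by telescoping,
\[
 (1-N)(1-N)^{-1}\simeq1\simeq(1-N)^{-1}(1-N).
\]

\paragraph{Composition.}
Matchings $X\simeq Y$ and $Y\simeq Z$ compose by the involution
principle~\cite{GM}: start in $X$ or $Z$ and apply the two involutions
alternately until the result is again in $X$ or $Z$. Each element of $Y$ has two
partners, every other element has one, and only finitely many elements have the
given weight. The walk is therefore a finite path, and we pair its two ends.
Each step reverses sign, and so does each change from $Y$ as a part of $X-Y$ to
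$Y$ as a part of $Y-Z$, or back. There is one more step than there are changes,
so the ends have opposite signs in $X-Z$.

Consequently, each calculation below \emph{defines} a matching, obtained by
composing its steps in order. A reader who wants only the symmetry of the
$q,t$-Catalan polynomial may read $\simeq$ as equality of power series.

\subsection{Bijections}

Let $D_n=\sum x_w$, summed over the Dyck sequences of length $n$, and put
\[
 D=D(z)=\sum_{n\ge0}z^nD_n,\qquad
 U=U(z)=\sum_{w\text{ dual}}(-z)^{\ell(w)}x_w,\qquad
 s=\sum_{i\ge0}x_i.
\]
Only the empty sequence has weight $1$ in $U$, so $U^{-1}$ is defined.

\begin{lemma}\label{lem:dyck}
There is a matching $DU\simeq U'$, and hence $D\simeq U'U^{-1}$.
\end{lemma}

\begin{proof}
An element of $DU$ is a Dyck sequence $v$ followed by a dual sequence $w$. Those
for which the concatenation does not begin with $0$ are the elements of $U'$.
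On the others, move the first entry of $w$ to the end of $v$ if there is such an
entry and the result is Dyck. If not, then $v$ is nonempty, and $w$ is empty or
begins at least $2$ above the last entry of $v$. In that case move this last
entry to the front of $w$. The two moves undo each other, keep the weight, and
reverse the sign.
\end{proof}

\begin{lemma}\label{lem:swap}
There is a matching $sU\simeq Us$, and hence $U^{-1}s\simeq sU^{-1}$.
\end{lemma}

\begin{proof}
Both $sU$ and $Us$ consist of pairs $(i,w)$ with $i\ge0$ and $w$ dual. If $w$
contains both or neither of $i\pm1$, then $x_ix_w=x_wx_i$, and we send $(i,w)$
to itself. If $w$ contains exactly one of them, say $j$, replace this $j$ by $i$
to form $\tilde w$, and send $(i,w)$ to $(j,\tilde w)$. The other entries of $w$
are at distance at least $2$ from both $i$ and $j$. Hence $\tilde w$ is dual,
$x_ix_w=x_{\tilde w}x_j$, and the same rule sends $(j,\tilde w)$ back to
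$(i,w)$. For the second matching, multiply on the left and right by $U^{-1}$.
\end{proof}

\section{Commutation}

Write $x=x_{-1}$ and $V=V(z)=xU'$. Separating the dual sequences that begin with
$0$ from the others gives
\begin{equation}\label{eq:split}
 U=U'-zx_0U''=U'-zV'.
\end{equation}

\begin{definition}
For a series $X$, set
\[
 \partial X=(1-q)^{-1}(Xs-sX).
\]
For a series $R(y)=\sum_mR_my^m$ without letters, set
$R(\partial)X=\sum_mR_m\,\partial^mX$.
\end{definition}

The last sum is a series because $\partial$ adds a letter. By distributivity,
$R(\partial)S(\partial)X=(RS)(\partial)X$, and a matching applied to $R$ or to
$X$ induces one on $R(\partial)X$. In particular, $(1-z\partial)^{-1}$ undoes
$1-z\partial$. If $A$ and $B$ are products of factors $U^{\pm1}$, with any of
the arguments $z,z_i,tz_i$, then Lemma~\ref{lem:swap} moves $s$ through them one
factor at a time. This gives $A(\partial X)B\simeq\partial(AXB)$, and by
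iteration
\begin{equation}\label{eq:linear}
 A\bigl(R(\partial)X\bigr)B\simeq R(\partial)(AXB).
\end{equation}

\begin{lemma}\label{lem:key}
There are matchings
\[
 xU\simeq(1-z\partial)V,\qquad Ux\simeq(1-qz\partial)V.
\]
\end{lemma}

\begin{proof}
The letter $x$ commutes with every letter except $x_0$, and $x_0x=qxx_0$. So
\eqref{eq:split} gives
\begin{equation}\label{eq:two}
 xU=V-z\,xV',\qquad Ux=V-qz\,xV',
\end{equation}
and it suffices to match $\partial V$ with $xV'$. Write $s=x_0+s'$. Raising
Lemma~\ref{lem:swap} gives $Vs'\simeq s'V$. Hence
\[
 Vs-sV\simeq Vx_0-x_0V=x\,(Ux-qxU)'\simeq(1-q)\,xV',
\]
where in the last step we substitute~\eqref{eq:two} and cancel the two copies of
$qz\,xV'$ inside the parentheses. Now multiply by $(1-q)^{-1}$.
\end{proof}

\begin{corollary}
There are matchings
\begin{gather}
 V\simeq\frac1{1-z\partial}(xU),\qquad
 Ux\simeq\frac{1-qz\partial}{1-z\partial}(xU),\qquad
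 U^{-1}x\simeq\frac{1-z\partial}{1-qz\partial}(xU^{-1}),
 \label{eq:pass}\\
 xD_m\simeq\partial^mx\qquad(m\ge0).\label{eq:power}
\end{gather}
\end{corollary}

\begin{proof}
Solve the first matching of Lemma~\ref{lem:key} for $V$ and substitute into the
second. This gives the first two matchings in~\eqref{eq:pass}. Solving the
second for $V$ instead gives
$xU\simeq\frac{1-z\partial}{1-qz\partial}(Ux)$. Multiplying this on the left and
right by $U^{-1}$ and using~\eqref{eq:linear} gives the third. Finally,
Lemma~\ref{lem:dyck}, \eqref{eq:pass} and~\eqref{eq:linear} give
$xD\simeq VU^{-1}\simeq(1-z\partial)^{-1}x$, and \eqref{eq:power} is the
coefficient of $z^m$.
\end{proof}

\section{Recursion}

\begin{definition}
For a series $X$, obtain $\ev X$ by replacing each weight $\mu x_w$, where $\mu$
is a monomial in the variables, by $\mu\,q^{\dinv(w)}t^{\area(w)}$.
\end{definition}

This respects~\eqref{eq:relations}. Whenever we use it, each letter $x$ comes
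with a factor $t$, so no negative exponent occurs. A bound on dinv bounds the
number of entries $-1$ and $0$, and a bound on area then leaves finitely many
sequences. Thus $\ev X$ is a series, and a matching $X\simeq Y$ is also a
matching $\ev X\simeq\ev Y$.

An entry $i+1$ forms a dinv pair with a later entry $j$ exactly when $j$ forms
one with a later entry $i$. So dinv is unchanged if an initial segment is
lowered by one and moved to the end. Accounting for the lost area gives the
\emph{rotation} rules
\begin{equation}\label{eq:rotate}
 \ev{U'(z)X}=\ev{XU(tz)},\qquad \ev{V'(z)X}=\ev{tXV(tz)}.
\end{equation}
An initial $-1$ forms no dinv pair with a nonnegative entry, so
\begin{equation}\label{eq:drop}
 \ev{txX}=\ev X\qquad\text{if $x$ does not occur in $X$}.
\end{equation}

\begin{definition}
For a list $a=(a_1,\ldots,a_k)$ of nonnegative integers, write
$|a|=\sum a_i$ and $z^a=\prod z_i^{a_i}$. Put $F_0=1$ and
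\[
 F_k=U(z_k)^{-1}\cdots U(z_1)^{-1}\,U(tz_1)\cdots U(tz_k),
\]
and let $G(a)$ be the coefficient of $z^a$ in $\ev{F_k}$. For lists $r$ of
length $k\ge1$, define finite series $K(r)$ by
\begin{equation}\label{eq:kernel}
 K_k(y)=
 \frac{\prod_{i\le k}(1-z_iy)\,\prod_{i<k}(1-qtz_iy)}
      {\prod_{i\le k}(1-qz_iy)(1-tz_iy)}
 =\sum_rK(r)\,z^ry^{|r|}.
\end{equation}
\end{definition}

The weights in $G(a)$ and $K(r)$ are monomials in $q$ and $t$.

\begin{lemma}\label{lem:recursion}
There are matchings $G(n)\simeq\ev{D_n}$ and $G(a,0)\simeq G(a)$, and, for
$k\ge1$,
\begin{equation}\label{eq:recursion}
 G(a_1,\ldots,a_{k-1},a_k+1)\simeq\sum_{b+r=a}K(r)\,G(b,|r|),
\end{equation}
where $b$ and $r$ run over lists of $k$ nonnegative integers.
\end{lemma}

\begin{proof}
Rotation and Lemma~\ref{lem:dyck} give
\[
 \ev{F_{k+1}}=\ev{U'(z_{k+1})U(z_{k+1})^{-1}F_k}\simeq\ev{D(z_{k+1})F_k}.
\]
Thus, for every list $b$ of length $k\ge0$,
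\begin{equation}\label{eq:append}
 G(b,m)\simeq\text{the coefficient of $z^b$ in }\ev{D_mF_k}.
\end{equation}
The cases $k=0$ and $m=0$ are the first two matchings.

Now let $k\ge1$ and $X=U(z_k)^{-1}F_{k-1}$, so that $F_k=XU(tz_k)$. By
\eqref{eq:split} and~\eqref{eq:rotate},
\begin{equation}\label{eq:difference}
 \ev{F_{k-1}}\simeq\ev{U(z_k)X}=\ev{F_k}-z_k\ev{tXV(tz_k)}.
\end{equation}
In $XV(tz_k)$, use~\eqref{eq:pass} to replace $V(tz_k)$ by
$(1-tz_k\partial)^{-1}(xU(tz_k))$, and then to move $x$ leftward through the
factors of $X$. After each step, bring the operator outside
by~\eqref{eq:linear}. Passing $U(tz_i)$ for $i<k$, and $U(z_i)^{-1}$ for
$i\le k$, contributes
\[
 \frac{1-qtz_i\partial}{1-tz_i\partial}
 \qquad\text{and}\qquad
 \frac{1-z_i\partial}{1-qz_i\partial},
\]
respectively. The product of all the operators is $K_k(\partial)$. With
\eqref{eq:linear} and~\eqref{eq:power}, we get
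\[
 XV(tz_k)\simeq K_k(\partial)(xF_k)\simeq\sum_rK(r)\,z^r\,xD_{|r|}F_k.
\]
Substituting into~\eqref{eq:difference} and using~\eqref{eq:drop} gives
\[
 \ev{F_k}\simeq\ev{F_{k-1}}+z_k\sum_rK(r)\,z^r\ev{D_{|r|}F_k}.
\]
Take the coefficient of $z_kz^a$. Since $F_{k-1}$ does not involve $z_k$, the
result is~\eqref{eq:recursion}, by~\eqref{eq:append}.
\end{proof}

\begin{example}
After collecting terms, the recursion gives $G(2,0)\simeq G(0,2)\simeq q+t$ and
$G(1,1)\simeq q+t-qt$. Hence
\[
\begin{aligned}
 G(3)&\simeq G(2,0)+(q+t-1)\,G(1,1)+(q^2+qt+t^2-q-t)\,G(0,2)\\
 &\simeq q^3+q^2t+qt+qt^2+t^3.
\end{aligned}
\]
These five terms record the statistics of $000$, $010$, $001$, $011$ and $012$.
\end{example}

\section{Involution}

For a series $X$ without letters, let $\overline X$ be the same signed set with
$q$ and $t$ interchanged in every weight. A matching $X\simeq Y$ between such
series is also a matching $\overline X\simeq\overline Y$.

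\begin{lemma}\label{lem:symmetry}
For every list $a$ there is an explicit matching $G(a)\simeq\overline{G(a)}$.
\end{lemma}

\begin{proof}
An element of $K(r)$ is a choice of one term from each factor
of~\eqref{eq:kernel}. Exchanging the exponents chosen in the geometric series
$(1-qz_iy)^{-1}$ and $(1-tz_iy)^{-1}$, for every $i$, gives
$K(r)=\overline{K(r)}$.

We construct the matching by recursion on the sum of the list and, for a fixed
sum, on its length. For the empty list both sides are $1$. For a list ending in
$0$, use
\[
 G(a,0)\simeq G(a)\simeq\overline{G(a)}\simeq\overline{G(a,0)}.
\]
Any other list has the form $c=(a_1,\ldots,a_{k-1},a_k+1)$. Every list on the
right of~\eqref{eq:recursion} has sum $|c|-1$, so we may use
\[
 G(c)\simeq\sum_{b+r=a}K(r)\,G(b,|r|)
 \simeq\sum_{b+r=a}\overline{K(r)}\;\overline{G(b,|r|)}
 \simeq\overline{G(c)}.\qedhere
\]
\end{proof}

\paragraph{The map $\mathcal I$.}
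Lemmas~\ref{lem:recursion} and~\ref{lem:symmetry} give
\[
 \ev{D_n}\simeq G(n)\simeq\overline{G(n)}\simeq\overline{\ev{D_n}}.
\]
Each end is the set of Dyck sequences of length $n$, with all signs positive.
The composite is therefore a bijection $\Omega$ of this set. Define
\[
 \mathcal I(w)=
 \begin{cases}
 \Omega(w),&\area(w)<\dinv(w),\\
 w,&\area(w)=\dinv(w),\\
 \Omega^{-1}(w),&\area(w)>\dinv(w).
 \end{cases}
\]

\begin{theorem}\label{thm:main}
For every $n\ge0$, the map $\mathcal I$ is an involution on the set of all Dyck
paths of semilength $n$, and it interchanges area and dinv. It restricts to such
an involution on the paths with $\defc\le\min(\area,\dinv)$, and on the paths
with $\defc\le2n-8$.
\end{theorem}

\begin{proof}
Since matchings preserve weights,
\[
 q^{\dinv(w)}t^{\area(w)}=t^{\dinv(\Omega(w))}q^{\area(\Omega(w))}.
\]
So $\Omega$ and $\Omega^{-1}$ interchange the two statistics. In particular,
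$\Omega$ maps the paths with $\area<\dinv$ bijectively onto those with
$\area>\dinv$, which makes $\mathcal I$ an involution. Interchanging area and
dinv changes neither $\defc$ nor $\min(\area,\dinv)$, so $\mathcal I$ preserves
both regions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLY}
J.~Baek, B.-H.~Hwang, J.~La and H.~Yang,
\emph{An area--dinv bijection for the $(q,t)$-Catalan polynomial},
arXiv:2612.06069.

\bibitem{BGHT}
F.~Bergeron, A.~M.~Garsia, M.~Haiman and G.~Tesler,
\emph{Identities and positivity conjectures for some remarkable operators in the
theory of symmetric functions},
Methods Appl. Anal. \textbf{6} (1999), 363--420.

\bibitem{Doyle}
P.~G.~Doyle, \emph{A category for bijective combinatorics}, arXiv:1907.09015.

\bibitem{FK}
I.~Fischer and M.~Konvalinka,
\emph{A bijective proof of the ASM theorem, Part~I: the operator formula},
arXiv:1910.04198.

\bibitem{GM}
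A.~M.~Garsia and S.~C.~Milne, \emph{A Rogers--Ramanujan bijection},
J. Combin. Theory Ser.~A \textbf{31} (1981), 289--339.

\bibitem{Dyck}
G.~Hawkes,
\emph{Dyck symmetric functions and applications to $q,t$-Catalan polynomials},
arXiv:2605.13003.

\bibitem{Region}
G.~Hawkes,
\emph{An involution on Dyck paths in the region $\defc\le\min(\area,\dinv)$ that
interchanges area and dinv}, arXiv:2609.21403.

\bibitem{All}
G.~Hawkes,
\emph{A combinatorial proof of area and dinv symmetry on Dyck paths},
arXiv:2611.40274.

\bibitem{Hwang}
B.-H.~Hwang,
\emph{Chromatic quasisymmetric functions and noncommutative $P$-symmetric
functions}, arXiv:2208.09857.

\bibitem{OpenAI}
OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions},
preprint (2026), \url{https://github.com/openai/math}.

\bibitem{SW}
J.~Shareshian and M.~L.~Wachs, \emph{Chromatic quasisymmetric functions},
Adv. Math. \textbf{295} (2016), 497--551.

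\end{thebibliography}

\end{document}
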